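\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{natbib}
\usepackage{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Var}{Var}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\nrm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\fis}[1]{\left\Vert #1 \right\Vert_{\mathfrak{g}}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trn}{^\intercal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

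\title{Eigenvalue Regions \\ of Markov Chains with Bounded Affinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The affinity of a Markov kernel is the largest amount, per step, by which it violates Kolmogorov's cycle criterion for reversibility.
Xu, Kolchinsky, Delvenne and Ito conjectured that the eigenvalues of $n$-state kernels of affinity at most $a$ fill the Karpelevich region, compressed vertically by the factor $\tau = \tanh(a/2)$.
We show that for every $0 < a < \infty$ this is true if and only if $n \leq 3$, and that for $n = 4$ neither set contains the other.
We then prove a replacement for the conjecture.
After the compression is undone, the distance from the eigenvalue region to the unit circle along any ray lies between constant multiples of $\tau \omega / n$ and $\omega / n$, where $\omega$ is the angle between the ray and the nearest root of unity of order at most $n$.
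The factor $\tau$ is optimal.
At fixed affinity, this determines the distance up to a constant, and improves the best known bound by a factor of order $n$ in typical directions.
The proof relies on the linear structure of reversibility in the information geometry of Markov kernels.
\end{abstract}

\tableofcontents

\section{Introduction}

A reversible Markov chain has a real spectrum, so a chain has to be driven away from reversibility before it can oscillate.
When the driving is unlimited, the attainable eigenvalues are known.
Answering a question of Kolmogorov, \citet{karpelevich} described the set $\Theta_n$ of all eigenvalues of stochastic matrices of order $n$.
It meets the unit circle at the roots of unity of order at most $n$, and bends inwards between them.

In physical systems such as biochemical clocks, the driving is limited by the free energy of the fuel.
The corresponding constraint on the chain is a bound $a$ on its \emph{affinity}: a cycle of length $\ell$ is at most $e^{a \ell}$ times as likely as its reverse.
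For a biased walk on a ring, this constraint multiplies the imaginary part of each eigenvalue by $\tau = \tanh(a/2)$.
\citet{xu2025} posed the open problem of whether the same scaling turns $\Theta_n$ into the set of all eigenvalues that are attainable under the constraint, and conjectured from numerical evidence that it does.
This is our first question.
The second is whether the inward bending of $\Theta_n$, which no convex bound can detect, persists at finite affinity, and by how much.

We settle the first question for every $n$ and every $a$, and answer the second up to constant factors.

\subsection{Related work}

The study of $\Theta_n$ was begun by \citet{dmitriev} and completed by \citet{karpelevich}.
Simpler formulations are due to \citet{ito} and \citet{kirkland}.
For doubly stochastic matrices, \citet{perfect} exhibited a union of regular polygons, which \citet{verbeken} recently proved to be the whole region for $n \geq 450$.

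Bounds involving the affinity were conjectured by \citet{barato}, in the form of a sector, and by \citet{uhl}, in the form of the ellipse with semi-axes $1$ and $\tau$.
\citet{ohga} proved the sector bound.
\citet{xu2025} obtained a larger ellipse from the numerical range, and raised the scaling problem.
The strongest general result that we know of is due to \citet{kolchinsky}.
They proved the Uhl--Seifert conjecture, and showed in their Theorem~5 that the spectrum lies in the \emph{convex hull} of the compressed Karpelevich region.
A refinement for a single cycle, which depends on its transition rates, was given by \citet{xumeng}.

Our method comes from \citet{wolfer}.
They showed that the functions satisfying the additive form of Kolmogorov's criterion are the sums of a symmetric function and a gradient, so that reversible kernels form a linear subspace in the quotient by gradients and constants introduced by \citet{nagaoka}.
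They also identified the symmetrized edge measure as the m-projection onto this family.
We regard the affinity as a distance to that subspace.
This lets us move a kernel parallel to the subspace until the eigenvector has constant modulus, and then estimate the phase of the eigenvector in the Fisher norm of the quotient.
The estimate uses the forward and backward martingale decomposition of \citet{lyons}.
We also use two standard tools, cycle decompositions \citep{kalpazidou} and ladder chains of Markov additive processes \citep[Chapter~XI]{asmussen}.

\subsection{Outline and main results}

In Section~\ref{section:preliminaries}, we define the eigenvalue region $\Theta_n(\tau)$, with the vertical compression undone, so that the conjecture reads $\Theta_n(\tau) = \Theta_n$.
In Section~\ref{section:comparison}, we prove that for $0 < \tau < 1$ the conjecture holds when $n \leq 3$ (Proposition~\ref{proposition:three}) and fails for every $n \geq 4$, because $\Theta_n(\tau) \not\subset \Theta_n$ (Theorem~\ref{theorem:failure}).
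For $n = 4$, the opposite inclusion fails too (Proposition~\ref{proposition:four}).
In Section~\ref{section:edge-measure}, we attach an edge measure to an eigenvector, and bound the Fisher norm of its phase (Proposition~\ref{proposition:decomposition}).
In Section~\ref{section:rotations}, we show that a random motion on $n$ points can imitate a rotation only if the angle is close to a Farey angle (Lemma~\ref{lemma:rotation}).
In Section~\ref{section:depth}, we deduce that for $n \geq 4$, the distance $D_n(\theta, \tau)$ from $\Theta_n(\tau)$ to the unit circle in the direction $\theta$ satisfies
\begin{equation*}
10^{-4} \, \tau \, \frac{\omega_n(\theta)}{n} \leq D_n(\theta, \tau) \leq 11 \, \frac{\omega_n(\theta)}{n},
\end{equation*}
where $\omega_n(\theta)$ is the angular distance to the roots of unity of order at most $n$ (Theorem~\ref{theorem:depth}).
We also show that $10^{-4}\tau$ cannot be replaced by anything larger than $\pi \tau$ (Theorem~\ref{theorem:optimality}).
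The constants are not optimized, and we do not obtain the exact boundary of $\Theta_n(\tau)$ for $n \geq 4$.

\section{Preliminaries}
\label{section:preliminaries}

Let $\mathcal{X}$ be a set of $n$ states.
A \emph{kernel} is a row-stochastic matrix over $\mathcal{X}$, not necessarily irreducible.
The \emph{edges} of a non-negative matrix $M$ are the pairs $(x,x')$ with $M(x,x') > 0$.
A \emph{cycle} is a closed directed path without repeated states, and loops count as cycles.
We write $\abs{\gamma}$ for the length of a cycle $\gamma$, $\gamma^\star$ for its reverse, and $M(\gamma)$ for the product of the entries of $M$ along it.
The \emph{gradient} of $f \in \R^{\mathcal{X}}$ is $\nabla f(x,x') \eqdef f(x') - f(x)$.
The symbol $\equiv$ denotes congruence modulo $2\pi$.

\subsection{Edge measures and the Fisher norm}

Let $(X_t)$ be a stationary irreducible chain.
Its \emph{edge measure} $Q$ is the law of $(X_0, X_1)$.
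For a function $g$ of pairs, we write $Q[g]$ for its mean and $\nrm{g}_2 \eqdef Q[g^2]^{1/2}$.
The two marginals of $Q$ agree, so $Q[\nabla f] = 0$.
Recall that a non-negative matrix whose row sums equal the corresponding column sums is a non-negative combination of indicators of cycles.

We call $g$ \emph{forward centered} when $\E[g(X_0,X_1) \mid X_0] = 0$, and \emph{backward centered} when $\E[g(X_0,X_1) \mid X_1] = 0$.
By solving the Poisson equation, any $g$ with $Q[g] = 0$ can be written as a forward centered function plus a gradient.
The formula
\begin{equation*}
\fis{g}^2 \eqdef \lim_{T \to \infty} \frac{1}{T} \Var \sum_{t < T} g(X_t, X_{t+1})
\end{equation*}
therefore defines a seminorm that vanishes on gradients and constants.
It is the Fisher norm on the quotient space \citep{nagaoka, hayashi}.
When $g$ is forward or backward centered, the summands are orthogonal, and $\fis{g} = \nrm{g}_2$.

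\begin{lemma}
\label{lemma:forward-backward}
Suppose that for every state $x$,
$$\sum_{x'} Q(x,x') A(x,x') + \sum_{x'} Q(x',x) B(x',x) = 0.$$
Then $Q[A + B] = 0$ and $\fis{A + B} \leq \nrm{A}_2 + \nrm{B}_2$.
\end{lemma}

\begin{proof}
Let $v(x) = \E[A \mid X_0 = x]$, so that $\E[B \mid X_1 = x] = -v(x)$. Write
$$A + B = \big(A - v(x)\big) + \big(B + v(x')\big) - \nabla v.$$
The first term is forward centered and the second is backward centered.
Subtracting a conditional expectation does not increase $\nrm{\cdot}_2$.
\end{proof}

\subsection{Affinity}

\begin{definition}[Affinity]
The affinity $a(M)$ of a non-negative matrix $M$ is the least $a \geq 0$ such that $M(\gamma) \leq e^{a \abs{\gamma}} M(\gamma^\star)$ for every cycle $\gamma$, and $a(M) = \infty$ if there is none.
We put $\tau(M) \eqdef \tanh(a(M)/2) \in [0,1]$.
\end{definition}

The affinity does not change when $M(x,x')$ is multiplied by a positive function of $x$, or by a positive function of $x'$.

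\begin{lemma}
\label{lemma:potential}
Let $M$ be irreducible, with $\tau(M) \leq \tau < 1$, and let $h = \artanh \tau$.
The edge set of $M$ is symmetric, and there exists $f$ such that on every edge,
$$\abs{\frac{1}{2} \log \frac{M(x,x')}{M(x',x)} - \nabla f(x,x')} \leq h.$$
\end{lemma}

\begin{proof}
Every edge lies on a cycle, so its reverse is an edge.
Give $(x,x')$ the weight $\frac12 \log (M(x,x')/M(x',x)) - h$.
No cycle has positive weight, hence the maximal weight $f(x)$ of a path ending at $x$ is finite, and $\nabla f$ is at least the weight on every edge.
Applying this to an edge and to its reverse gives the claim.
\end{proof}

\begin{remark}
The converse is clear by summing along cycles.
Thus $a(P)/2$ is the distance, in the supremum norm, from $\log P$ to the space of symmetric functions plus gradients.
This is the space of log-reversible functions of \citet[Remark~5.1]{wolfer}, and the kernels of bounded affinity form a tube around their reversible e-family.
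\end{remark}

\subsection{Eigenvalue regions}

\begin{definition}[Rescaled eigenvalue region]
For $0 < \tau \leq 1$, we call $\zeta$ a rescaled eigenvalue of $P$ when $\operatorname{Re} \zeta + i \tau \operatorname{Im} \zeta$ is an eigenvalue of $P$.
We let $\Theta_n(\tau)$ be the set of rescaled eigenvalues of all $n$-state kernels with $\tau(P) \leq \tau$.
\end{definition}

Then $\Theta_n(1) = \Theta_n$, and the conjecture of \citet{xu2025} is that $\Theta_n(\tau) = \Theta_n$.
They state it for generators.
A generator $L$ with escape rates at most $r$ corresponds to the kernel $I + L/r$, which has the same affinity.

The \emph{Farey angles} of order $n$ are the numbers $2\pi p/q$ with $p/q$ reduced and $1 \leq q \leq n$.
We write $\omega_n(\theta)$ for the distance from $\theta$ to this set.
Two consecutive Farey angles with denominators $q, q'$ are at distance $2\pi/(qq')$, and satisfy $q + q' > n$.

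\begin{theorem}[\citealp{karpelevich}, in the form of \citealp{ito}]
\label{theorem:karpelevich}
Let $n \geq 4$, and let $t$ be a boundary point of the compact set $\Theta_n$.
Suppose that $\arg t$ lies between consecutive Farey angles with denominators $q < q'$, and let $k = \lfloor n/q \rfloor$.
Then for some $\alpha \in [0,1]$,
$$(t^q - 1 + \alpha)^k = \alpha^k t^{qk - q'}.$$
\end{theorem}

\begin{example}[Regular polygons]
\label{example:polygons}
Let $\Pi_N$ be the convex hull of the $N$th roots of unity.
Each $\zeta \in \Pi_N$ is an eigenvalue of a circulant kernel $B$ on $N$ states \citep{perfect}.
Put $p_\pm \eqdef (1 \pm \tau)/2$ and $P = p_+ B + p_- B\trn$, a point of the m-geodesic between $B$ and its reversible m-projection.
Then $p_- P(x,x') \leq p_+ P(x',x)$, so $\tau(P) \leq \tau$, and $P$ has the eigenvalue $p_+ \zeta + p_- \bar{\zeta}$.
Adding isolated states, we obtain $\Pi_N \subset \Theta_n(\tau)$ for all $N \leq n$.
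\end{example}

\section{Comparison with the Karpelevich region}
\label{section:comparison}

\subsection{Chains with at most four states}

We begin with a trace inequality.
For $\tau = 1$, it is due to \citet{loewy} and \citet{johnson}.
For $\tau < 1$, the case of equality is more rigid.

\begin{lemma}
\label{lemma:trace}
Let $\tau(P) \leq \tau$, and let $\zeta_1, \dots, \zeta_n$ be the rescaled eigenvalues of $P$. Then
$$\sum_j \zeta_j^2 \geq \frac{1}{n} \Big( \sum_j \zeta_j \Big)^2.$$
If $\tau < 1$ and both sides vanish, then the $\zeta_j$ are the eigenvalues of a normal matrix $B \geq 0$ with $B(x,x') B(x',x) = 0$ for all $x, x'$.
\end{lemma}

\begin{proof}
When $\tau < 1$, delete the edges between different strongly connected components, and multiply the entries within each component by $e^{-\nabla f}$, with $f$ from Lemma~\ref{lemma:potential}.
This gives a matrix $M$ with the spectrum of $P$.
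When $\tau = 1$, take $M = P$.
In both cases $M = S + \tau A$, with $S$ symmetric, $A$ skew-symmetric and $\abs{A} \leq S$ entry-wise.

In the Frobenius norm, $\nrm{M}^2 = \nrm{S}^2 + \tau^2 \nrm{A}^2$ and $\tr M^2 = \nrm{S}^2 - \tau^2 \nrm{A}^2$.
Let $\lambda_j$ be the eigenvalues of $M$.
By Schur's inequality, $\nu = \nrm{M}^2 - \sum_j \abs{\lambda_j}^2$ is non-negative, and vanishes only if $M$ is normal.
We get $\nrm{S}^2 = \sum_j (\operatorname{Re} \lambda_j)^2 + \nu/2$ and $\tau^2 \nrm{A}^2 = \sum_j (\operatorname{Im} \lambda_j)^2 + \nu/2$, whence
$$\sum_j \zeta_j^2 = \nrm{S}^2 - \nrm{A}^2 + \frac{\nu}{2} (\tau^{-2} - 1) \geq \sum_x S(x,x)^2 \geq \frac{(\tr M)^2}{n}.$$
If the left-hand side vanishes and $\tau < 1$, then $S = \abs{A}$ and $M$ is normal.
Thus $S$ and $A$ commute, and $B = S + A$ has the required properties.
\end{proof}

\begin{proposition}
\label{proposition:three}
For $n \leq 3$ and $0 < \tau \leq 1$, it holds that $\Theta_n(\tau) = \Theta_n$.
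\end{proposition}

\begin{proof}
We show that $\Theta_n(\tau) = \bigcup_{N \leq n} \Pi_N$, which does not depend on $\tau$.
One inclusion is Example~\ref{example:polygons}.
For the other, the only case to consider is $n = 3$ with rescaled spectrum $\set{1, x \pm iy}$, $y \neq 0$.
The trace gives $x \geq -1/2$.
Lemma~\ref{lemma:trace} gives $3(1 + 2x^2 - 2y^2) \geq (1 + 2x)^2$, that is, $3y^2 \leq (1 - x)^2$.
Together with $x \leq 1$, these inequalities define $\Pi_3$.
\end{proof}

\begin{proposition}
\label{proposition:four}
The point $\zeta = -1/6 + i \sqrt{3}/2$ belongs to $\Theta_4$, but to no $\Theta_4(\tau)$ with $\tau < 1$.
\end{proposition}

\begin{proof}
The polynomial $\chi(t) = t^4 - (13 t + 14)/27$ has the roots $1, -2/3, \zeta, \bar{\zeta}$, and its companion matrix is stochastic.
Hence $\zeta \in \Theta_4$.

Suppose that a kernel with $\tau(P) \leq \tau < 1$ has rescaled spectrum $1, \mu, \zeta, \bar{\zeta}$.
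Its trace $T = \mu + 2/3$ lies in $[0, 5/3]$, and Lemma~\ref{lemma:trace} reads $T^2 - 4T/3 \geq T^2/4$.
Since $5/3 < 16/9$, this forces $T = 0$.
The lemma then gives a normal matrix $B \geq 0$ with characteristic polynomial $\chi$ and with no cycle of length one or two.

As $\det B \neq 0$, there is a cycle of length four, say $1 \to 2 \to 3 \to 4 \to 1$.
As $\tr B^3 \neq 0$, it has a chord, say $1 \to 3$.
From $B B\trn = B\trn B$, two states with a common successor have a common predecessor.
States $1$ and $2$ have the common successor $3$, so $4 \to 2$ must be an edge, and there is no room for further edges.
Now $1$ and $4$ have the common successor $2$ but no common predecessor, a contradiction.
\end{proof}

\subsection{Eigenvalues close to $-1$}

An eigenvalue close to $-1$ can be produced by pairs of states that are swapped at almost every step.
Such swaps carry no bias, yet they add to the length of a cycle.
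The remaining edges may therefore be biased by more than the affinity.

\begin{theorem}
\label{theorem:failure}
For every $n \geq 4$ and $0 < \tau < 1$, it holds that $\Theta_n(\tau) \not\subset \Theta_n$.
More precisely, there is an irreducible $n$-state kernel with zero diagonal and $\tau(P) = \tau$ that has a rescaled eigenvalue outside $\Theta_n$.
\end{theorem}

\begin{proof}
Let $k = \lfloor n/2 \rfloor \geq 2$. We first check that
\begin{equation}
\label{eq:cone}
\limsup_{t \to -1, \; t \in \Theta_n} \abs{\arg(1 + t)} \leq \frac{\pi}{2} - \frac{\pi}{2k}.
\end{equation}
Moving $t$ vertically away from the real axis, we may assume that it is a non-real boundary point.
It still tends to $-1$, because $\Theta_n$ lies in the unit disk.
Theorem~\ref{theorem:karpelevich} applies with $q = 2$, $q'$ odd and $\alpha > 0$.
The number $\xi = (t^2 - 1 + \alpha)/\alpha$ satisfies $\xi^k = t^{2k - q'} \to -1$, so $\abs{\arg(1 - \xi)} \leq \pi/2 - \pi/(2k) + o(1)$.
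Since $1 + t = \alpha(1 - \xi)/(1 - t)$, we obtain \eqref{eq:cone}.

Let $h = \artanh \tau$ and $g = (2 - 1/k) h > h$.
On the states $x_1, y_1, \dots, x_k, y_k$, let $P_0$ be the permutation matrix that swaps each $x_j$ with $y_j$.
Let $W$ be equal to $e^{g}$ on the $k$ pairs
$$(y_1, x_2), \; (y_2, x_3), \; \dots, \; (y_{k-1}, x_k), \; (x_k, x_1),$$
to $e^{-g}$ on their reverses, and to zero elsewhere.
For $\eps > 0$, define $P_\eps$ by normalizing the rows of $P_0 + \eps W$.
Up to orientation, its only cycle of length at least three is $\gamma = (x_1, y_1, x_2, \dots, y_{k-1}, x_k)$.
We have $\abs{\gamma} = 2k - 1$ and $P_\eps(\gamma)/P_\eps(\gamma^\star) = e^{2kg} = e^{2h \abs{\gamma}}$, hence $\tau(P_\eps) = \tau$.

The eigenspace of the symmetric matrix $P_0$ for the eigenvalue $-1$ has the orthonormal basis $(\mathbf{1}_{x_j} - \mathbf{1}_{y_j})/\sqrt{2}$.
The derivative of $P_\eps$ at zero is $W - \diag(W \mathbf{1}) P_0$, and its compression to this eigenspace is
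$$(\cosh g) I - \tfrac12 \left( e^{g} U + e^{-g} U\trn \right),$$
where $U(j, j+1) = 1$ for $j < k$, $U(k,1) = -1$, and the other entries of $U$ vanish.
The orthogonal matrix $U$ has characteristic polynomial $t^k + 1$, and thus the eigenvalue $e^{-i\pi/k}$.
By first-order perturbation of a semisimple eigenvalue \citep[Section~II.2.3]{kato}, $P_\eps$ has an eigenvalue
$$-1 + \eps \left( \cosh g \left(1 - \cos \frac{\pi}{k} \right) + i \sinh g \sin \frac{\pi}{k} \right) + o(\eps).$$
The corresponding rescaled eigenvalue $\zeta_\eps$ tends to $-1$, and
$$\tan \arg (1 + \zeta_\eps) \to \frac{\tanh g}{\tanh h} \cot \frac{\pi}{2k} > \cot \frac{\pi}{2k}.$$
By \eqref{eq:cone}, $\zeta_\eps \notin \Theta_n$ for small $\eps$.

When $n$ is odd, fix such an $\eps$, and add a state that always moves to $x_1$ and is entered only from $x_1$, with a small weight.
The affinity is unchanged, and we conclude by continuity of the spectrum.
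\end{proof}

\begin{example}
Consider
$$P = \frac{1}{100} \begin{pmatrix} 0 & 100 & 0 & 0 \\ 92 & 0 & 7 & 1 \\ 0 & 1 & 0 & 99 \\ 0 & 7 & 93 & 0 \end{pmatrix}.$$
Its triangle satisfies $P(\gamma)/P(\gamma^\star) = 49 \cdot 99/93 < 4^3$, so $\tau(P) < 3/5$.
Its characteristic polynomial is $(t - 1)(t^3 + t^2 - 0.8421\, t - 0.847044)$, with roots close to $-0.9595 \pm 0.0306\, i$.
Thus $\Theta_4(3/5)$ contains a point close to $-0.9595 + 0.0511\, i$.
By Theorem~\ref{theorem:karpelevich} and Vieta's formulas, a boundary point $t$ of $\Theta_4$ with argument in $(2\pi/3, \pi)$ and real part $x$ satisfies $\abs{t} = -2x - \sqrt{-1 - 2x}$.
At the same real part, $\Theta_4$ therefore reaches only a height of about $0.0405$.
\end{example}

\section{The edge measure of an eigenvector}
\label{section:edge-measure}

We now prepare the replacement for the conjecture.
Throughout this section, we fix $0 < \tau \leq 1$ and a point $r e^{i\theta} \in \Theta_n(\tau)$ with $r > 0$ and $0 < \theta < \pi$.
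We abbreviate $c = \cos \theta$ and $s = \sin \theta$.

\subsection{Removing the modulus}

\begin{lemma}
\label{lemma:tilting}
There exist an irreducible chain on a subset $\mathcal{Y} \subset \mathcal{X}$, whose edge measure satisfies $\tau(Q) \leq \tau$, and functions $\phi, \mu \in \R^{\mathcal{Y}}$ with $\sum_x \mu(x) \geq 1$, such that
\begin{equation}
\label{eq:eigen}
\sum_{x'} Q(x,x') e^{i \nabla \phi(x,x')} = r (c + i \tau s) \mu(x), \qquad x \in \mathcal{Y}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Pz = r(c + i\tau s) z$, with $z \neq 0$ and $\tau(P) \leq \tau$.
In the graph induced by $P$ on $\set{z \neq 0}$, let $\mathcal{Y}$ be a strongly connected component with no outgoing edge.
The eigenvalue equation still holds after restriction to $\mathcal{Y}$.
Write $z = \abs{z} e^{i\phi}$ there, and normalize the rows of the irreducible matrix $P(x,x') \abs{z(x')}/\abs{z(x)}$.
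The edge measure of the resulting kernel has the form
$$Q(x,x') = \mu(x) P(x,x') \abs{z(x')}/\abs{z(x)}$$
with $\mu > 0$.
This gives $\tau(Q) \leq \tau$ and \eqref{eq:eigen}.
By Jensen's inequality,
\begin{equation*}
\sum_{x} \mu(x) \geq \sum_{x,x' \in \mathcal{Y}} \mu(x) P(x,x') = Q\left[e^{-\nabla \log \abs{z}}\right] \geq 1. \qedhere
\end{equation*}
\end{proof}

We put
$$\eps \eqdef 1 - r \sum_x \mu(x) \leq 1 - r,$$
and seek a lower bound on $\eps$.
Let $Q_m = (Q + Q\trn)/2$ be the edge measure of the reversible m-projection \citep[Theorem~6.1]{wolfer}.
All functions of pairs below are defined on the support of $Q_m$. Write
\begin{equation}
\label{eq:polar}
Q = Q_m \cdot (1 + \tau \sigma u),
\end{equation}
where $u$ is symmetric, $0 \leq u \leq 1/\tau$, and $\sigma$ is a skew-symmetric orientation with values $\pm 1$ off the diagonal.
On loops $\sigma = u = 0$, and on the other edges with $u = 0$ the orientation is arbitrary.
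Finally, let $\delta$ be the symmetric function with values in $(\theta - \pi, \theta + \pi]$ such that $\delta \equiv \sigma \nabla \phi$.
Then $\nabla \phi \equiv \sigma \delta$ and $e^{i \nabla \phi} = \cos \delta + i \sigma \sin \delta$, also on loops.
For the biased walk on a ring, $u = 1$ and $\delta = \theta$.

Put $\kappa \eqdef \sigma - \tau u$.
By \eqref{eq:polar}, the entry-wise product $Q \kappa = Q_m \sigma (1 - \tau^2 u^2)$ is skew-symmetric.
Consequently, for every symmetric $g$,
\begin{equation}
\label{eq:kappa}
Q[\sigma g] = \tau Q[u g], \qquad \fis{\kappa g} \leq \nrm{g}_2.
\end{equation}
Indeed, Lemma~\ref{lemma:forward-backward} applies with $A = B = \kappa g/2$, and $Q[\kappa^2 g^2] = Q[(\sigma^2 - \tau^2 u^2) g^2] \leq Q[g^2]$.

\subsection{A sum of squares}

The bound on the affinity enters only through the next lemma.

\begin{lemma}
\label{lemma:slack}
There exists $f \in \R^{\mathcal{Y}}$ such that the symmetric function $w = 1 - u + \sigma \nabla f$ satisfies
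$$0 \leq w \leq 2uw + 2(1 - u)^2, \qquad Q[uw] = Q[u - u^2].$$
In particular, $Q[u] \leq 1$.
\end{lemma}

\begin{proof}
We first find $f$ such that $w \geq 0$ everywhere, and $w \leq 2$ where $u \leq 1$.
For $\tau = 1$, take $f = 0$.
For $\tau < 1$, Lemma~\ref{lemma:potential} and \eqref{eq:polar} give $f_0$ with
$$\artanh(\tau u) - h \leq \sigma \nabla f_0 \leq \artanh(\tau u) + h, \qquad h = \artanh \tau,$$
and we take $f = (1 - \tau^2) f_0/\tau$.
By convexity of $\artanh$ on $[0,1)$, the lower bound is at least $\tau(u - 1)/(1 - \tau^2)$, so $w \geq 0$.
Where $u \leq 1$, the upper bound is at most $(1 + u) h \leq (1 + u)\tau/(1 - \tau^2)$, so $w \leq 2$.

The inequality $(1 - 2u) w \leq 2(1 - u)^2$ is trivial for $u \geq 1/2$, and follows from $w \leq 2$ otherwise.
By \eqref{eq:kappa} with $g = \sigma \nabla f$, we have $\tau Q[u \sigma \nabla f] = Q[\nabla f] = 0$, which gives $Q[uw] = Q[u - u^2]$.
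Lastly, $Q[u]^2 \leq Q[u^2] \leq Q[u]$.
\end{proof}

\begin{lemma}
\label{lemma:squares}
Let $V = s(1 - u)$ and $\Delta = \abs{e^{i\delta} - e^{i\theta}}$. It holds that
\begin{equation}
\label{eq:squares}
2 \eps = Q\left[ (\cos \delta - c)^2 + (\sin \delta - su)^2 + V^2 + 2 s^2 u w \right].
\end{equation}
In particular, $\eps \geq 0$, $Q[\Delta^2] \leq 4 \eps$ and $s^2 Q[w] \leq 4 \eps$.
\end{lemma}

\begin{proof}
Summing \eqref{eq:eigen} over $x$ and using \eqref{eq:kappa},
\begin{equation}
\label{eq:means}
Q[\cos \delta] = (1 - \eps) c, \qquad Q[u \sin \delta] = (1 - \eps) s.
\end{equation}
Expanding the squares, we find
$$Q[(\cos \delta - c)^2 + (\sin \delta - su)^2] = 2 \eps - s^2 Q[1 - u^2].$$
Since $1 - u^2 = (1 - u)^2 + 2(u - u^2)$, Lemma~\ref{lemma:slack} yields \eqref{eq:squares}.
The two bounds follow from $\sin \delta - s = (\sin \delta - su) - V$ and from $s^2 w \leq 2 s^2 uw + 2V^2$.
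\end{proof}

\begin{remark}
The inequality $\eps \geq 0$ gives $r \leq 1$.
This is the Uhl--Seifert ellipse, first proved by \citet{kolchinsky}.
What we need is the control that \eqref{eq:squares} provides when $r$ is close to $1$.
\end{remark}

\subsection{The Fisher norm of the phase}

By Lemma~\ref{lemma:squares}, the phase advances by $\sigma \theta$ at each step, with an error of order $\sqrt{\eps}$.
We now show that, up to a gradient and a remainder that is linear in $\eps$, these errors add up like a martingale.

\begin{proposition}
\label{proposition:decomposition}
There exist $\psi \in \R^{\mathcal{Y}}$, a forward centered function $G$ and a function $R$ such that on every edge of $Q$,
$$\nabla \psi \equiv \sigma \theta + G + R, \qquad \text{with} \quad Q[G^2] \leq 40 \eps, \quad Q[\abs{R}] \leq 14 \eps / s.$$
\end{proposition}

\begin{proof}
Let $H = c \sigma (\sin \delta - s) - \tau s (\cos \delta - c)$, so that $\abs{H} \leq \Delta$.
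Take $c$ times the imaginary part of \eqref{eq:eigen}, and subtract $\tau s$ times the real part.
This eliminates $\mu$, and gives
\begin{equation}
\label{eq:centered}
\sum_{x'} Q(x,x') \big( H + cs (\sigma - \tau) \big)(x,x') = 0.
\end{equation}
Since $\sigma^2 u = u$, we have
$$(1 + \tau \sigma u)(\sigma - \tau) = (\sigma - \tau)(1 - u) + (1 - \tau^2) \sigma u.$$
The rows of $\tau Q_m \sigma u = (Q - Q\trn)/2$ sum to zero, so the entry-wise products $Q (\sigma - \tau)$ and $Q_m (\sigma - \tau)(1 - u)$ have the same row sums.
Substitute this into \eqref{eq:centered}, and split $Q_m$ into $Q/2$ and $Q\trn/2$.
We obtain the hypothesis of Lemma~\ref{lemma:forward-backward} for
$$A = H + \tfrac12 c (\sigma - \tau) V, \qquad B = -\tfrac12 c (\sigma + \tau) V.$$
Hence $G_1 = A + B = H - c \tau V$ has mean zero, and
$$\fis{G_1} \leq \nrm{\Delta}_2 + 2 \nrm{V}_2 \leq (2 + 2\sqrt{2}) \sqrt{\eps}.$$
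By \eqref{eq:kappa} and \eqref{eq:squares}, the function $G_2 = \kappa \big( s(\cos \delta - c) + cV \big)$ also has mean zero, and $\fis{G_2} \leq \sqrt{2\eps}$.

Let $\eta = \delta - \theta \in (-\pi, \pi]$.
From $\sin \eta = c(\sin \delta - s) - s(\cos \delta - c)$, and the definitions of $\kappa$, $V$ and $w$,
\begin{equation*}
\begin{split}
\sigma \sin \eta &= H - \kappa s (\cos \delta - c) + \tau V (\cos \delta - c), \\
\tau V &= \tau V^2/s + \sigma V - \kappa V, \\
\sigma V &= s \sigma w - s \nabla f.
\end{split}
\end{equation*}
Combining these identities, $\sigma \eta = G_1 - G_2 + R - cs \nabla f$, where
$$R = \sigma(\eta - \sin \eta) + \tau V (\cos \delta - c) + c \tau V^2/s + cs \sigma w.$$
We have $\abs{\eta - \sin \eta} \leq \pi (1 - \cos \eta) = \pi \Delta^2/2$.
By Lemma~\ref{lemma:squares}, the absolute values of the four terms of $R$ have means at most $2\pi\eps$, $\eps$, $2\eps/s$ and $4\eps/s$.
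Thus $Q[\abs{R}] \leq 14 \eps/s$.

Finally, write $G_1 - G_2 = G + \nabla f_1$ with $G$ forward centered.
Then $Q[G^2] = \fis{G_1 - G_2}^2 \leq (2 + 3\sqrt{2})^2 \eps \leq 40 \eps$.
As $\nabla \phi \equiv \sigma \theta + \sigma \eta$, the claim holds with $\psi = \phi + cs f - f_1$.
\end{proof}

\section{Approximate rotations of a finite set}
\label{section:rotations}

The number of states has played no role so far.
It enters through the following lemma.

\begin{lemma}
\label{lemma:rotation}
Let $Y_0, Y_1, \dots$ be identically distributed in a set of at most $n$ elements, and let $\psi$ be a real function on this set.
Suppose that almost surely
$$\psi(Y_j) - \psi(Y_{j-1}) \equiv \theta + M_j + R_j, \qquad j \geq 1,$$
where the $M_j$ are martingale differences, $\E M_j^2 \leq v$ and $\E \abs{R_j} \leq \beta$. Then
$$\omega_n(\theta) \leq 41 \Lambda, \qquad \text{where } \Lambda \eqdef n v + 5 \beta.$$
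\end{lemma}

\begin{proof}
We first claim that whenever $\ell \geq 1$ and $\ell \theta \equiv \pm b$ with $b \geq 0$,
\begin{equation}
\label{eq:lag}
\min \set{b, \, 2\pi/n - b} \leq \ell \Lambda.
\end{equation}
We may assume that $b$ and $b' = 2\pi/n - b$ are positive and, changing all signs if necessary, that $\ell \theta \equiv -b$.
Let $M$ and $R$ be the sums of the $M_j$ and the $R_j$ over $j \leq \ell$.
The law of $(Y_0, Y_\ell)$ has equal marginals, so it is a mixture of uniform distributions on the edges of cycles.
Draw a cycle $\gamma$ from this mixture.
For each edge $e$ of $\gamma$, draw a copy of $(M, R)$ conditioned on $(Y_0, Y_\ell) = e$, and let $\bar{M}, \bar{R}$ be the averages of these copies.
Then
$$\E \bar{M} = 0, \qquad \E \bar{M}^2 \leq \ell v, \qquad \E \abs{\bar{R}} \leq \ell \beta.$$
The increments of $\psi$ sum to zero around $\gamma$, so $Z = \bar{M} + \bar{R}$ belongs to $b + (2\pi/\abs{\gamma}) \Z$.
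Since $\abs{\gamma} \leq n$, the variable $Z$ avoids the interval $(-b', b)$.

These properties are symmetric under exchanging $b$ with $b'$ and changing signs, so suppose that $b \leq b'$, and thus $b' \geq \pi/n$.
When $Z \leq -b'$, we have
$$\abs{Z} \leq \frac{\bar{M}^2}{2b'} + \frac{b'}{2} + \abs{\bar{R}} \leq \frac{\bar{M}^2}{2b'} + \frac{\abs{Z}}{2} + \abs{\bar{R}},$$
and therefore $b - Z \leq 2\abs{Z} \leq 2 \bar{M}^2/b' + 4 \abs{\bar{R}}$.
When $Z \geq b$, this bound on $b - Z$ is trivial.
Taking expectations gives $b \leq \ell(2nv/\pi + 5\beta)$, which proves \eqref{eq:lag}.

Now let $\theta$ lie between consecutive Farey angles with denominators $q \leq q'$, at respective distances $\alpha$ and $\alpha'$ from them.
We distinguish three cases.

\emph{Case 1: some $\ell \theta$ with $1 \leq \ell \leq n$ is within $\pi/n$ of $2\pi\Z$.}
This distance is at least $\ell \omega_n(\theta)$, and \eqref{eq:lag} gives $\omega_n(\theta) \leq \Lambda$.

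\emph{Case 2: $\alpha' \geq 8\pi/n^2$.}
Using $\alpha + \alpha' = 2\pi/(qq')$, $n - q' < q$ and $q' > n/2$,
$$\frac{2\pi}{n} - q \alpha = q \alpha' - \frac{2\pi(n - q')}{n q'} \geq q \left( \alpha' - \frac{4\pi}{n^2} \right) \geq \frac{q \alpha'}{2}.$$
Then \eqref{eq:lag} with $\ell = q$ and $b = q\alpha$ gives $\omega_n(\theta) \leq 2 \Lambda$.

\emph{Case 3: neither holds.}
Two of $Y_0, \dots, Y_n$ coincide.
As Case~1 is excluded, the sum of the $M_j + R_j$ between these two times exceeds $\pi/n$ in absolute value.
With $M_* = \max_{j \leq n} \abs{M_1 + \dots + M_j}$, we get
$$\frac{\pi}{n} \leq 2 M_* + \sum_{j \leq n} \abs{R_j} \leq \frac{\pi}{2n} + \frac{2n}{\pi} M_*^2 + \sum_{j \leq n} \abs{R_j}.$$
By Doob's inequality, $\E M_*^2 \leq 4nv$, so $\pi/n^2 \leq 16 nv/\pi + 2\beta \leq 16 \Lambda/\pi$.
As Case~2 is excluded, $\omega_n(\theta) \leq 8\pi/n^2 \leq 41 \Lambda$.
\end{proof}

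\section{The depth of the eigenvalue region}
\label{section:depth}

\begin{definition}[Depth]
For $n \geq 4$, the depth of $\Theta_n(\tau)$ in the direction $\theta$ is
$$D_n(\theta, \tau) \eqdef 1 - \sup \set{r \geq 0 \colon r e^{i\theta} \in \Theta_n(\tau)}.$$
\end{definition}

\subsection{Two-sided bounds}

\begin{theorem}
\label{theorem:depth}
For every $n \geq 4$, $0 < \tau \leq 1$ and $\theta \in \R$,
$$10^{-4} \, \tau \, \frac{\omega_n(\theta)}{n} \leq D_n(\theta, \tau) \leq 11 \, \frac{\omega_n(\theta)}{n}.$$
\end{theorem}

\begin{proof}
Write $\omega = \omega_n(\theta)$.
The denominator of the nearest Farey angle has a multiple $N$ with $n/2 < N \leq n$, so $N \geq 3$.
The nearest vertex of $\Pi_N$ is at angular distance $\omega \leq \pi/N$ from $\theta$.
By Example~\ref{example:polygons},
$$D_n(\theta, \tau) \leq 1 - \frac{\cos(\pi/N)}{\cos(\pi/N - \omega)} \leq \omega \tan \frac{\pi}{N} \leq \frac{3\sqrt{3}\, \omega}{N} \leq \frac{11 \omega}{n}.$$

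The lower bound is trivial for $\theta \in \pi\Z$, and by conjugation we may assume that $0 < \theta < \pi$.
Let $r e^{i\theta} \in \Theta_n(\tau)$ with $r > 0$, and use the notation of Section~\ref{section:edge-measure}.
It suffices to prove that $\eps \geq 10^{-4} \tau \omega/n$.
Since $0$ and $\pi$ are Farey angles, $s \geq 2\omega/\pi$.

\emph{Case 1: $s \geq 1/n$ and $\eps \geq s^2/8$.}
Then $\eps \geq \omega/(4\pi n)$.

\emph{Case 2: $s \geq 1/n$ and $\eps < s^2/8$.}
By \eqref{eq:squares}, $\nrm{1 - u}_2 \leq \sqrt{2\eps}/s \leq 1/2$, so $Q[\sigma] = \tau Q[u] \geq \tau/2$.
Run the chain of Lemma~\ref{lemma:tilting}, and let $T_j$ be the first time $T$ at which $\sum_{t < T} \sigma(X_t, X_{t+1}) = j$.
The summands lie in $\set{-1, 0, 1}$, so no level is skipped.
Writing $\sigma - Q[\sigma]$ as a forward centered function plus a gradient, optional stopping shows that $Q[\sigma] \, \E \min\set{T_1, t}$ is bounded in $t$.
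Hence $\E T_1 < \infty$ for every initial state.

By the strong Markov property, $Y_j = X_{T_j}$ is a Markov chain on $\mathcal{Y}$.
Draw $X_0$ from one of its stationary distributions.
As $X_0$ and $X_{T_1}$ then have the same law, the expected occupation measure of $(X_t)_{t < T_1}$ is invariant for the original chain.
By irreducibility, it follows that for every function $g$,
$$\E \sum_{t < T_1} g(X_t, X_{t+1}) = \E T_1 \cdot Q[g].$$
Taking $g = \sigma$ gives $\E T_1 = 1/Q[\sigma] \leq 2/\tau$.

Let $\psi, G, R$ be given by Proposition~\ref{proposition:decomposition}, and let $M_j$ and $R_j$ be the sums of $G$ and $R$ along the path between the times $T_{j-1}$ and $T_j$.
Then $\psi(Y_j) - \psi(Y_{j-1}) \equiv \theta + M_j + R_j$.
By optional stopping, the $M_j$ are martingale differences, and
$$\E M_j^2 = \E T_1 \cdot Q[G^2] \leq \frac{80 \eps}{\tau}, \qquad \E \abs{R_j} \leq \frac{28 \eps}{\tau s} \leq \frac{28 n \eps}{\tau}.$$
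Lemma~\ref{lemma:rotation} yields $\omega \leq 41 \cdot 220\, n \eps/\tau \leq 10^4 n \eps/\tau$.

\emph{Case 3: $s < 1/n$.}
Here we argue cycle by cycle, in the manner of \citet{ohga}.
Let $\theta_0 \in \set{0, \pi}$ be closest to $\theta$, and put $\xi = \delta - \theta_0$.
As $s < 1/4$, we have $(\theta - \theta_0)^2 \leq 1.1\, s^2$.

The positive part $J$ of $Q - Q\trn$ is a non-negative combination of cycles on which $\sigma = 1$, and $\tau Q[ug] = \sum_{x,x'} J(x,x') g(x,x')$ for symmetric $g$.
Along such a cycle, $\sum \xi \in \pi \Z$, and so $\abs{\sum \xi} \leq (\sum \xi)^2/\pi \leq (n/\pi) \sum \xi^2$.
Therefore $\abs{Q[u \xi]} \leq (n/\pi) Q[u \xi^2]$.
From \eqref{eq:means} and the inequality $\abs{\xi - \sin \xi} \leq \xi^2/\pi$,
$$(1 - \eps) s = Q[u \sin \delta] \leq \frac{n + 1}{\pi} Q[u \xi^2] \leq 0.4\, n\, Q[u \xi^2].$$
Since $u \leq 1/\tau$, $Q[u] \leq 1$ and $\abs{\delta - \theta} \leq \pi \Delta/2$,
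$$Q[u \xi^2] \leq 2 Q[u (\delta - \theta)^2] + 2 (\theta - \theta_0)^2 \leq \frac{2\pi^2 \eps}{\tau} + \frac{2.2\, s}{n}.$$
Combining the two displays, $0.12\, s \leq \eps s + 8 n \eps/\tau \leq 9 n \eps/\tau$.
Hence $\eps \geq \tau s/(75 n) \geq \tau \omega/(120 n)$.
\end{proof}

Applying Theorem~\ref{theorem:depth} at $\tau$ and at $1$ shows what remains true of the conjecture.

\begin{corollary}
\label{corollary:comparison}
There is an absolute constant $C$ such that for all $n \geq 4$, $0 < \tau \leq 1$ and $\theta \in \R$,
$$C^{-1} \tau \, D_n(\theta, 1) \leq D_n(\theta, \tau) \leq C \, D_n(\theta, 1).$$
\end{corollary}

\begin{remark}
\label{remark:hull}
In our notation, \citet[Theorem~5]{kolchinsky} place $\Theta_n(\tau)$ inside the convex hull of the roots of unity of order at most $n$.
Between consecutive Farey angles with denominators $q \leq q'$, this hull has depth of order $\omega_n(\theta)/(qn)$.
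At fixed $\tau$, Theorem~\ref{theorem:depth} thus gains a factor of order $q$, which is of order $n$ for typical $\theta$.
\end{remark}

\begin{example}[Number of states needed for an eigenvalue]
Fix $\tau$, and let $\theta/(2\pi)$ be badly approximable, for instance the golden ratio.
Then $\omega_n(\theta)$ is of order $n^{-2}$, and both neighboring denominators are of order $n$.
By Theorem~\ref{theorem:depth} and the polygons in its proof, the least $n$ such that $r e^{i\theta} \in \Theta_n(\tau)$ is of exact order $(1 - r)^{-1/3}$ as $r \to 1$.
The convex hull gives only the lower bound $(1 - r)^{-1/4}$.
\end{example}

\subsection{Optimality of the factor $\tau$}

We finally show that the factor $\tau$ in Theorem~\ref{theorem:depth}, and hence in Corollary~\ref{corollary:comparison}, has the right order.
The depth predicted by the conjecture is therefore wrong by an unbounded factor as the affinity tends to zero.

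\begin{theorem}
\label{theorem:optimality}
Fix $0 < \tau < 1$.
As $n \to \infty$ through even values, there are angles $\theta_n$ with $\omega_n(\theta_n) > 0$ such that
$$D_n(\theta_n, \tau) \leq (\pi + o(1)) \, \tau \, \frac{\omega_n(\theta_n)}{n}.$$
\end{theorem}

\begin{proof}
Let $n = 2m$, and take two oriented cycles, of lengths $m$ and $m + 1$, that share a single state $o$.
The kernel $P$ moves forward with probability $p_+$ and backward with probability $p_-$, and at $o$ it picks one of the two cycles uniformly.
Then $\tau(P) = \tau$.

Let $\vartheta = 4\pi/(2m + 1)$.
For a complex number $y$ with $\abs{y} \leq 10$, put
$$\zeta = \exp(i \vartheta + y/m^3), \qquad \xi = \frac{p_-}{p_+ \zeta}, \qquad \lambda = p_+ \zeta + \frac{p_-}{\zeta} = p_+ \xi + \frac{p_-}{\xi}.$$
On the cycle of length $\ell$, numbered from $o$, define
$$z_j = A_\ell \zeta^j + (1 - A_\ell) \xi^j, \qquad A_\ell = \frac{1 - \xi^\ell}{\zeta^\ell - \xi^\ell}.$$
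Then $z_0 = z_\ell = 1$, and $p_+ z_{j+1} + p_- z_{j-1} = \lambda z_j$ for all $j \in \Z$.
Moreover,
$$p_+ z_1 + p_- z_{\ell - 1} - \lambda = p_-(z_{\ell - 1} - z_{-1}) = p_- (\zeta^{-1} - \xi^{-1}) A_\ell (\zeta^\ell - 1).$$
Hence $\lambda$ is an eigenvalue of $P$ as soon as
$$F_m(y) \eqdef \frac{m^2}{2} \sum_{\ell \in \set{m, m+1}} A_\ell (\zeta^\ell - 1) = 0.$$
Since $p_- < p_+$, the difference $A_\ell - \zeta^{-\ell}$ is exponentially small in $m$. Uniformly in $y$,
\begin{equation*}
\begin{split}
F_m(y) &= m^2 \left( 1 - e^{-(m + 1/2) y/m^3} \cosh \frac{i\vartheta + y/m^3}{2} \right) + o(1) \\
&= y + \frac{\pi^2}{2} + o(1).
\end{split}
\end{equation*}
By Hurwitz's theorem, $F_m$ has a zero $y = -\pi^2/2 + o(1)$. For this zero,
$$\lambda = \cos \vartheta + i \tau \sin \vartheta + (\tau \cos \vartheta + i \sin \vartheta) \frac{y}{m^3} + O(m^{-6}),$$
and the rescaled eigenvalue is $e^{i\vartheta} - \tau \pi^2/(2m^3) + o(m^{-3})$.
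It has modulus $1 - (1 + o(1)) \tau \pi^2/(2m^3)$ and argument $\theta_n = \vartheta + o(m^{-3})$.
The neighboring Farey angles of order $2m$ are $2\pi/(m + 1)$ and $2\pi/m$.
Thus $\omega_n(\theta_n)/n = (1 + o(1)) \pi/(2m^3)$, and the theorem follows.
\end{proof}

\begin{table}[ht]
\caption{The region $\Theta_n(\tau)$ compared with the Karpelevich region $\Theta_n$, for any $0 < \tau < 1$.}
\begin{center}
\begin{tabular}{| c | c | c | c |}
\hline
States & $\Theta_n(\tau) = \Theta_n$ & $\Theta_n(\tau) \subset \Theta_n$ & $\Theta_n(\tau) \supset \Theta_n$ \\ \hline
$n \leq 3$ & yes & yes & yes \\ \hline
$n = 4$ & no & no & no \\ \hline
$n \geq 5$ & no & no & not decided here \\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{thebibliography}{99}

\bibitem[Asmussen(2003)]{asmussen}
S.~Asmussen. \emph{Applied Probability and Queues}. Springer, second edition, 2003.

\bibitem[Barato and Seifert(2017)]{barato}
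A.~C. Barato and U.~Seifert. Coherence of biochemical oscillations is bounded by driving force and network topology. \emph{Phys. Rev. E}, 95:062409, 2017.

\bibitem[Dmitriev and Dynkin(1946)]{dmitriev}
N.~Dmitriev and E.~Dynkin. On characteristic roots of stochastic matrices. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 10:167--184, 1946.

\bibitem[Hayashi and Watanabe(2016)]{hayashi}
M.~Hayashi and S.~Watanabe. Information geometry approach to parameter estimation in Markov chains. \emph{Ann. Statist.}, 44:1495--1535, 2016.

\bibitem[Ito(1997)]{ito}
H.~Ito. A new statement about the theorem determining the region of eigenvalues of stochastic matrices. \emph{Linear Algebra Appl.}, 267:241--246, 1997.

\bibitem[Johnson(1981)]{johnson}
C.~R. Johnson. Row stochastic matrices similar to doubly stochastic matrices. \emph{Linear Multilinear Algebra}, 10:113--130, 1981.

\bibitem[Kalpazidou(2006)]{kalpazidou}
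S.~L. Kalpazidou. \emph{Cycle Representations of Markov Processes}. Springer, second edition, 2006.

\bibitem[Karpelevich(1951)]{karpelevich}
F.~I. Karpelevich. On the characteristic roots of matrices with nonnegative elements. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 15:361--383, 1951.

\bibitem[Kato(1976)]{kato}
T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, second edition, 1976.

\bibitem[Kirkland et~al.(2020)]{kirkland}
S.~Kirkland, T.~Laffey, and H.~\v{S}migoc. The Karpelevi\v{c} region revisited. \emph{J. Math. Anal. Appl.}, 490:124332, 2020.

\bibitem[Kolchinsky et~al.(2026)]{kolchinsky}
A.~Kolchinsky, N.~Ohga, and S.~Ito. Cycle affinity and winding localize eigenvalues of Markov generators. arXiv:2605.15884, 2026.

\bibitem[Loewy and London(1978)]{loewy}
R.~Loewy and D.~London. A note on an inverse problem for nonnegative matrices. \emph{Linear Multilinear Algebra}, 6:83--90, 1978.

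\bibitem[Lyons and Zheng(1988)]{lyons}
T.~J. Lyons and W.~A. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque}, 157--158:249--271, 1988.

\bibitem[Nagaoka(2005)]{nagaoka}
H.~Nagaoka. The exponential family of Markov chains and its information geometry. In \emph{Proc. 28th Symposium on Information Theory and Its Applications}, 2005. arXiv:1701.06119.

\bibitem[Ohga et~al.(2023)]{ohga}
N.~Ohga, S.~Ito, and A.~Kolchinsky. Thermodynamic bound on the asymmetry of cross-correlations. \emph{Phys. Rev. Lett.}, 131:077101, 2023.

\bibitem[Perfect and Mirsky(1965)]{perfect}
H.~Perfect and L.~Mirsky. Spectral properties of doubly-stochastic matrices. \emph{Monatsh. Math.}, 69:35--57, 1965.

\bibitem[Uhl and Seifert(2019)]{uhl}
M.~Uhl and U.~Seifert. Affinity-dependent bound on the spectrum of stochastic matrices. \emph{J. Phys. A}, 52:405002, 2019.

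\bibitem[Verbeken and Ginis(2026)]{verbeken}
B.~Verbeken and V.~Ginis. Eigenvalues of doubly stochastic matrices in large orders. arXiv:2611.30905, 2026.

\bibitem[Wolfer and Watanabe(2021)]{wolfer}
G.~Wolfer and S.~Watanabe. Information geometry of reversible Markov chains. \emph{Information Geometry}, 4:393--433, 2021. Numbering refers to the arXiv version.

\bibitem[Xu et~al.(2025)]{xu2025}
G.-H. Xu, A.~Kolchinsky, J.-C. Delvenne, and S.~Ito. Thermodynamic geometric constraint on the spectrum of Markov rate matrices. arXiv:2507.08938, 2025.

\bibitem[Xu and Meng(2026)]{xumeng}
R.~Xu and C.~Meng. Kinetic heterogeneity tightens thermodynamic bounds on spectra of Markov cycles. arXiv:2608.22934, 2026.

\end{thebibliography}

\end{document}
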